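\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\diver}{\operatorname{div}}

\title{\bf Determining an anisotropic conductivity on a curved boundary:\\ an elementary proof of Lipschitz stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract:}
Alessandrini, Gaburro and Sincich showed that an anisotropic conductivity which is constant near a non-flat portion $\Sigma$ of the boundary depends there on the local Neumann-to-Dirichlet map in a H\"older way. We give a short proof of their theorem, which rests on the Cauchy--Schwarz inequality and one explicit pair of test fields. The proof yields Lipschitz stability and only requires $\Sigma$ to be of class $C^1$.

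\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge3$, be a body whose conductivity $\sigma$ is a symmetric matrix-valued function with
\begin{equation}\label{ell}
\lambda^{-1}|\xi|^2\le\sigma(x)\xi\cdot\xi\le\lambda|\xi|^2\qquad\text{for a.e. }x\in\Omega\text{ and all }\xi\in\R^n .
\end{equation}
A boundary current $\psi$ of zero mean generates a potential $u$ through
\begin{equation}\label{neu}
\begin{cases}
\diver(\sigma\nabla u)=0&\text{in }\Omega,\\
\sigma\nabla u\cdot\nu=\psi&\text{on }\partial\Omega .
\end{cases}
\end{equation}
Calder\'on's problem \cite{C} asks for $\sigma$, given the Neumann-to-Dirichlet (N-D) map $\N_\sigma:\psi\mapsto u|_{\partial\Omega}$. As Tartar observed (see \cite{KV1}), changes of variables that fix the boundary leave these data unchanged. One must therefore either work modulo such changes, as in \cite{LU}, or restrict the class of conductivities.

Alessandrini, de Hoop and Gaburro \cite{AdHG} took the second route and proved uniqueness for piecewise constant conductivities with curved interfaces. Their argument shows that the data determine the tangential part of the metric
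\begin{equation}\label{metric}
g=(\det\sigma)^{\frac1{n-2}}\sigma^{-1},
\end{equation}
and that a constant metric is determined by its restrictions to three tangent planes. Alessandrini, Gaburro and Sincich \cite{AGS} made this quantitative at the boundary. For $\sigma$ constant near a non-flat $C^{2,\alpha}$ portion $\Sigma$, they obtained H\"older stability with exponent $\frac1{n-1}$. More recently, C\^arstea \cite{Ca1} combined \cite{AdHG} with the \L ojasiewicz inequality to get H\"older stability in the whole of $\Omega$ for piecewise constant conductivities, with an exponent and a constant that are not effective.

The proof in \cite{AGS} starts from the asymptotics of the Neumann kernel. It estimates the difference of two such kernels and its gradient, tests the N-D maps on mollified delta functions at four points, and optimizes the mollification radius. A case analysis on the position of three normals then gives the full metric.

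In this note we prove the theorem of \cite{AGS} without kernels, singular solutions or elliptic regularity. The starting point is that a divergence-free field bounds the energy of its boundary current from above, while any potential bounds it from below. We take the field for one conductivity and the potential for the other. If both are supported where the conductivities are constant, we obtain an inequality between three explicit integrals, in which no solution of \eqref{neu} appears. Truncated exponentials turn it into a Lipschitz estimate for the tangential part of $g$. A single matrix identity then replaces the case analysis.

Several ingredients are classical. The two energy bounds are the principles of Thomson and Dirichlet, which Berryman and Kohn \cite{BK} used as constraints in impedance tomography. Boundary determination by oscillating data goes back to Kohn and Vogelius \cite{KV2}, and Lipschitz stability of boundary values to Sylvester and Uhlmann \cite{SU}. Our two-scale truncation follows Brown \cite{B}; see also Nakamura and Tanuma \cite{NT}. Proposition \ref{tangential} is an N-D counterpart of the results of Kang and Yun \cite{KY} for the local Dirichlet-to-Neumann map. The identity \eqref{schur} also appears in \cite{Ca2}, where it is used to prove uniqueness from three flat faces with independent normals. What we add is the way these ideas are combined, which removes the need to approximate any solution, and the short proof of Proposition \ref{three}. None of the results just quoted is used below.

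Section \ref{s2} fixes the setting and states the theorem. Section \ref{s3} contains the energy inequality and the test fields. The tangential part of $g$ is estimated in Section \ref{s4}, and the full metric in Section \ref{s5}.

\section{Main Result}\label{s2}

\subsection{Notation and assumptions}

We write $x=(x',x_n)\in\R^{n-1}\times\R$, and $B_r(x)$ for the open ball of centre $x$ and radius $r$, with $B_r=B_r(0)$. The dot product on $\C^n$ is bilinear, and matrices carry the operator norm. Throughout, $\Omega\subset\R^n$, $n\ge3$, is a bounded Lipschitz domain with outer unit normal $\nu$, and
\[
\Sigma=\partial\Omega\cap B_\rho(y)\qquad\text{for some }y\in\partial\Omega,\ \rho>0 .
\]

\subsubsection{The Neumann-to-Dirichlet map}

Let ${}_0H^{-\frac12}(\Sigma)$ consist of the elements of $H^{-\frac12}(\partial\Omega)$ with zero mean and support in $\overline\Sigma$. For such a $\psi$, the weak solution $u\in H^1(\Omega)$ of \eqref{neu} is characterized, up to a constant, by
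\begin{equation}\label{weak}
\int_\Omega\sigma\nabla u\cdot\nabla\bar v\,dx=\langle\psi,\bar v\rangle\qquad\text{for all }v\in H^1(\Omega).
\end{equation}

\begin{definition}
The local N-D map $\N^\Sigma_\sigma$ sends $\psi\in{}_0H^{-\frac12}(\Sigma)$ to the functional $\eta\mapsto\langle\eta,u\rangle$ on ${}_0H^{-\frac12}(\Sigma)$. The energy of $\psi$ is
\[
\W_\sigma(\psi)=\langle\bar\psi,\N^\Sigma_\sigma\psi\rangle=\int_\Omega\sigma\nabla u\cdot\nabla\bar u\,dx .
\]
\end{definition}

As in \cite[Section 3]{AGS}, currents are normed by $\|\psi\|^2=\W_I(\psi)$, where $I$ is the identity matrix. Given two conductivities, we denote by
\[
\varepsilon=\big\|\N^\Sigma_{\sigma^{(1)}}-\N^\Sigma_{\sigma^{(2)}}\big\|
\]
the operator norm from ${}_0H^{-\frac12}(\Sigma)$ to its dual. The only information we take from the data is
\begin{equation}\label{data}
|\W_{\sigma^{(1)}}(\psi)-\W_{\sigma^{(2)}}(\psi)|\le\varepsilon\,\W_I(\psi)\qquad\text{for all }\psi\in{}_0H^{-\frac12}(\Sigma).
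\end{equation}
Complex currents are allowed here, since $\W_\sigma(\psi)=\W_\sigma(\operatorname{Re}\psi)+\W_\sigma(\operatorname{Im}\psi)$. If the usual norms of $H^{\pm\frac12}(\partial\Omega)$ are preferred, the extension theorem gives \eqref{data} with an extra factor that depends only on $n$ and the Lipschitz constants of $\partial\Omega$. The same factor then enters the estimates below.

\subsubsection{Non-flatness of $\Sigma$}

\begin{definition}\label{c1}
$\Sigma$ is of class $C^1$ if every $P\in\Sigma$ can be brought to the origin by a rigid motion so that, near the origin, $\Omega$ coincides with $\{x_n>\varphi(x')\}$, where $\varphi\in C^1$, $\varphi(0)=0$ and $\nabla\varphi(0)=0$.
\end{definition}

\begin{definition}\label{nonflat}
$\Sigma$ is non-flat with constant $C_0\in(0,1)$ if it is connected, of class $C^1$, and contains two points $P,P'$ with $\nu(P)\cdot\nu(P')\le1-C_0$.
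\end{definition}

In \cite{AGS}, $\Sigma$ is a $C^{2,\alpha}$ graph over a ball, and it contains three points whose normals satisfy this inequality pairwise. Such a portion is non-flat in the above sense, with the same $C_0$.

\subsection{Local stability at the boundary}

\begin{theorem}\label{main}
Let $\Sigma$ be non-flat with constant $C_0$. Let $\sigma^{(1)},\sigma^{(2)}$ be measurable and symmetric, satisfy \eqref{ell}, and be constant on $\overline\Omega\cap B_\rho(y)$. Then
\begin{equation}\label{lip}
\big\|\sigma^{(1)}(y)-\sigma^{(2)}(y)\big\|\le\frac{C}{C_0}\,\big\|\N^\Sigma_{\sigma^{(1)}}-\N^\Sigma_{\sigma^{(2)}}\big\|,
\end{equation}
where $C$ depends only on $n$ and $\lambda$. Consequently, with $E=\|\sigma^{(1)}-\sigma^{(2)}\|_{L^\infty(\Omega)}$,
\begin{equation}\label{hol}
\big\|\sigma^{(1)}(y)-\sigma^{(2)}(y)\big\|\le\Big(\frac{C}{C_0}\Big)^{\beta}E^{1-\beta}\,\big\|\N^\Sigma_{\sigma^{(1)}}-\N^\Sigma_{\sigma^{(2)}}\big\|^\beta\qquad\text{for every }\beta\in(0,1].
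\end{equation}
\end{theorem}

The case $\beta=\frac1{n-1}$ of \eqref{hol} is the main theorem of \cite{AGS}. The linear rate in \eqref{lip} is optimal, because $\sigma^{(1)}=I$ and $\sigma^{(2)}=(1+t)I$, $t>0$, give $\varepsilon=t/(1+t)$.

From now on the hypotheses of Theorem \ref{main} are in force. For $j=1,2$ we put $A_j=\sigma^{(j)}(y)$ and $g_j=(\det A_j)^{\frac1{n-2}}A_j^{-1}$.

\section{Construction of test fields and their energies}\label{s3}

\begin{lemma}\label{energy}
If $J\in C_c^\infty(B_\rho(y);\C^n)$ is divergence free and $w\in C_c^\infty(B_\rho(y);\C)$, then
\begin{equation}\label{key}
\Big|\int_\Omega J\cdot\nabla\bar w\,dx\Big|^2\le(1+\lambda\varepsilon)\int_\Omega A_1^{-1}J\cdot\bar J\,dx\,\int_\Omega A_2\nabla w\cdot\nabla\bar w\,dx .
\end{equation}
\end{lemma}

\begin{proof}
The current $\psi=J\cdot\nu$ is bounded, is supported in $\Sigma$ and has zero mean. For any conductivity $\sigma$, with corresponding potential $u$, the divergence theorem and \eqref{weak} give
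\[
\int_\Omega J\cdot\nabla\bar v\,dx=\langle\psi,\bar v\rangle=\int_\Omega\sigma\nabla u\cdot\nabla\bar v\,dx\qquad\text{for all }v\in H^1(\Omega).
\]
Choosing $v=w$, then $v=u$, and applying the Cauchy--Schwarz inequality each time, we get
\begin{equation}\label{DT}
\Big|\int_\Omega J\cdot\nabla\bar w\,dx\Big|^2\le\W_\sigma(\psi)\int_\Omega\sigma\nabla w\cdot\nabla\bar w\,dx,
\qquad
\W_\sigma(\psi)\le\int_\Omega\sigma^{-1}J\cdot\bar J\,dx .
\end{equation}
By \eqref{data}, the second of these bounds for $\sigma=\sigma^{(1)}$ and $\sigma=I$, and \eqref{ell},
\[
\W_{\sigma^{(2)}}(\psi)\le\W_{\sigma^{(1)}}(\psi)+\varepsilon\W_I(\psi)\le(1+\lambda\varepsilon)\int_\Omega A_1^{-1}J\cdot\bar J\,dx .
\]
Inserting this in the first bound of \eqref{DT}, with $\sigma=\sigma^{(2)}$, proves \eqref{key}.
\end{proof}

We now choose $J$ and $w$. Fix $P\in\Sigma$ and use the coordinates of Definition \ref{c1}. Write
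\begin{equation}\label{block}
A_j=\begin{pmatrix}A_j'&b_j\\ b_j^T&a_j\end{pmatrix},\qquad Q_j=a_jA_j'-b_jb_j^T,
\end{equation}
where $a_j$ is a scalar. For a fixed unit tangent vector $\xi=(\xi',0)$, set
\[
q_j=(Q_j\xi'\cdot\xi')^{\frac12},\qquad z_j=\frac{q_j+i\,b_j\cdot\xi'}{a_j},\qquad\zeta_j=i\xi-z_je_n .
\]
Since $q_j^2$ is the determinant of the form $A_j$ in the orthonormal pair $\xi,e_n$, we have
\begin{equation}\label{qbound}
\lambda^{-1}\le q_j\le\lambda .
\end{equation}
In particular $\operatorname{Re}z_j>0$. The choice of $z_j$ gives
\[
A_j\zeta_j\cdot e_n=-q_j,\qquad a_j\,A_j\zeta_j\cdot\zeta_j=(a_jz_j-i\,b_j\cdot\xi')^2-Q_j\xi'\cdot\xi'=0 .
\]
As $\zeta_j+\bar\zeta_k=-(z_j+\bar z_k)e_n$, it follows that
\begin{equation}\label{zeta}
A_j\zeta_j\cdot\bar\zeta_k=A_j\zeta_j\cdot(\zeta_j+\bar\zeta_k)=(z_j+\bar z_k)\,q_j,\qquad j,k=1,2 .
\end{equation}

For small $r>0$ let $m=r^2+\sup_{|x'|\le r}|\varphi(x')|$ and $h=\sqrt{rm}$. Then $m=o(r)$, so
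\begin{equation}\label{scales}
\frac hr\to0,\qquad\frac1h\sup_{|x'|\le r}|\varphi(x')|\to0\qquad\text{as }r\to0 .
\end{equation}
Take a real $\chi\in C_c^\infty(B_1)$ with $\int_{\R^{n-1}}\chi(t',0)^2\,dt'=1$, and define
\[
w_j=h\,\chi(x/r)\,e^{\zeta_j\cdot x/h},\qquad
J=-i\big[(\xi\cdot\nabla w_1)\,A_1\zeta_1-(A_1\zeta_1\cdot\nabla w_1)\,\xi\big].
\]
These fields are smooth and compactly supported in $B_r$. Moreover $\diver J=0$, because derivatives in constant directions commute.

\begin{lemma}\label{limits}
As $r\to0$, the integrals
\[
\int_\Omega J\cdot\nabla\bar w_2\,dx,\qquad\int_\Omega A_1^{-1}J\cdot\bar J\,dx,\qquad\int_\Omega A_2\nabla w_2\cdot\nabla\bar w_2\,dx,
\]
divided by $r^{n-1}h$, converge to $q_1$, $q_1$ and $q_2$ respectively.
\end{lemma}

\begin{proof}
Since $\xi\cdot\zeta_1=i$ and $A_1\zeta_1\cdot\zeta_1=0$, we have, uniformly in $B_r$,
\[
\nabla w_j=\big[\chi(x/r)\,\zeta_j+O(h/r)\big]e^{\zeta_j\cdot x/h},\qquad
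J=\big[\chi(x/r)\,A_1\zeta_1+O(h/r)\big]e^{\zeta_1\cdot x/h}.
\]
By \eqref{zeta}, the three integrands therefore have the form
\[
\big[\kappa\,q_j\,\chi(x/r)^2+O(h/r)\big]e^{-\kappa x_n/h},\qquad\kappa=z_j+\bar z_k,
\]
with $(j,k)=(1,2)$, $(1,1)$ and $(2,2)$ respectively. After the substitution $x=(rt',ht_n)$, the normalized integral becomes
\[
\int_{D_r}\big[\kappa\,q_j\,\chi(t',ht_n/r)^2+O(h/r)\big]e^{-\kappa t_n}\,dt,
\qquad
D_r=\Big\{|t'|^2+\frac{h^2}{r^2}t_n^2<1,\ t_n>\frac{\varphi(rt')}{h}\Big\}.
\]
By \eqref{scales}, $D_r\subset\{|t'|<1,\ t_n>-1\}$ for small $r$, and the indicator function of $D_r$ tends almost everywhere to that of $\{|t'|<1,\ t_n>0\}$. As $\operatorname{Re}\kappa>0$, dominated convergence gives the limit $q_j\int_0^\infty\kappa e^{-\kappa t_n}\,dt_n=q_j$.
\end{proof}

\section{Stability of the tangential part of $g$}\label{s4}

\begin{proposition}\label{tangential}
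Let $P\in\Sigma$, and let $\pi$ be the orthogonal projection onto $\nu(P)^\perp$. Then
\[
\|\pi(g_1-g_2)\pi\|\le C_1\varepsilon,
\]
where $C_1$ depends only on $n$ and $\lambda$.
\end{proposition}

\begin{proof}
We keep the notation of Section \ref{s3}. For small $r$ the ball $B_r(P)$ lies in $B_\rho(y)$, so Lemma \ref{energy} applies to $J$ and $w=w_2$. Letting $r\to0$ and using Lemma \ref{limits}, we find
\[
q_1^2\le(1+\lambda\varepsilon)\,q_1q_2 .
\]
By \eqref{qbound} this gives $q_1-q_2\le\lambda^2\varepsilon$. The two conductivities can be interchanged, so $|q_1^2-q_2^2|\le2\lambda^3\varepsilon$. Since the unit vector $\xi'$ is arbitrary,
\begin{equation}\label{Q}
\|Q_1-Q_2\|\le2\lambda^3\varepsilon .
\end{equation}

The matrix $Q_j/a_j$ is the Schur complement of $a_j$ in \eqref{block}. Hence $\det A_j=a_j^{2-n}\det Q_j$, and the upper left $(n-1)\times(n-1)$ block of $A_j^{-1}$ is $a_jQ_j^{-1}$. The corresponding block of $g_j$ is thus
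\begin{equation}\label{schur}
g_j'=(\det Q_j)^{\frac1{n-2}}\,Q_j^{-1}.
\end{equation}
The map $Q\mapsto(\det Q)^{\frac1{n-2}}Q^{-1}$ is smooth on positive definite matrices. It is therefore Lipschitz on the compact convex set $\{\lambda^{-2}I\le Q\le\lambda^2I\}$, which contains $Q_1$ and $Q_2$ by \eqref{qbound}. The claim now follows from \eqref{Q}, since $\|\pi(g_1-g_2)\pi\|=\|g_1'-g_2'\|$.
\end{proof}

\section{Stability of the full metric $g$}\label{s5}

It remains to control a symmetric matrix by its restrictions to three hyperplanes. Their normals need not be linearly independent, so that cylindrical portions $\Sigma$ are covered as well.

\begin{proposition}\label{three}
Let $\nu_1,\nu_2,\nu_3\in\R^n$ be unit vectors, let $\pi_k=I-\nu_k\nu_k^T$, and assume that $|\pi_k\nu_l|\ge s>0$ for $k\ne l$. If $G$ is a symmetric matrix with $\|\pi_kG\pi_k\|\le\delta$ for $k=1,2,3$, then $\|G\|\le13\,\delta/s^2$.
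\end{proposition}

\begin{proof}
With $v=G\nu_1-\frac12(G\nu_1\cdot\nu_1)\nu_1$, expanding $\pi_1G\pi_1$ gives
\begin{equation}\label{split}
G=\pi_1G\pi_1+\nu_1v^T+v\nu_1^T .
\end{equation}
Multiplying on both sides by $\pi_k$, $k=2,3$, we obtain
\[
\big\|(\pi_k\nu_1)(\pi_kv)^T+(\pi_kv)(\pi_k\nu_1)^T\big\|\le2\delta .
\]
For real vectors $p,q$ one has $\|pq^T+qp^T\|\ge|p||q|$, because the image of $p$ has squared length $|p|^4|q|^2+3|p|^2(p\cdot q)^2$. Therefore $|\pi_2v|\le2\delta/s$ and $|\pi_3v|\le2\delta/s$. Applying $\pi_3$ to $v=\pi_2v+(v\cdot\nu_2)\nu_2$ now yields $s\,|v\cdot\nu_2|\le4\delta/s$. As $s\le1$, we conclude that $|v|\le6\delta/s^2$, and \eqref{split} gives $\|G\|\le\delta+2|v|\le13\,\delta/s^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $P,P'$ be as in Definition \ref{nonflat}, and define $\theta\in(0^\circ,45^\circ)$ by $\cos2\theta=1-C_0$, so that $\sin^2\theta=C_0/2$. The angle between $\nu(x)$ and $\nu(P)$ is continuous on the connected set $\Sigma$. It vanishes at $P$ and is at least $2\theta$ at $P'$. Hence it takes the values $0,\theta,2\theta$ at some points $P_1,P_2,P_3\in\Sigma$. By the triangle inequality on the sphere, the pairwise angles of the normals $\nu_k=\nu(P_k)$ lie in $[\theta,3\theta]\subset[\theta,180^\circ-\theta]$. Thus $|\pi_k\nu_l|\ge\sin\theta$ for $k\ne l$.

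Proposition \ref{tangential} at these three points, and Proposition \ref{three} with $G=g_1-g_2$, give
\[
\|g_1-g_2\|\le\frac{26\,C_1}{C_0}\,\varepsilon .
\]
Inverting \eqref{metric}, we have $A_j=(\det g_j)^{\frac12}g_j^{-1}$. This map is Lipschitz on the compact convex set $\{\lambda^{-4}I\le g\le\lambda^4I\}$, which contains $g_1$ and $g_2$ by \eqref{ell}. This proves \eqref{lip}. Finally $\|A_1-A_2\|\le E$, so $\|A_1-A_2\|\le E^{1-\beta}\|A_1-A_2\|^\beta$, and \eqref{hol} follows.
\end{proof}

\begin{remark}
Connectedness serves only to select $P_1,P_2,P_3$. It can be dropped if $\Sigma$ is known to contain three points with $|\nu(P_k)\cdot\nu(P_l)|\le1-C_0$ for $k\ne l$, since Proposition \ref{three} then applies with $s^2=C_0$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AdHG} G. Alessandrini, M. V. de Hoop and R. Gaburro, Uniqueness for the electrostatic inverse boundary value problem with piecewise constant anisotropic conductivities, \emph{Inverse Problems} 33 (2017), 125013.

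\bibitem{AGS} G. Alessandrini, R. Gaburro and E. Sincich, Determining an anisotropic conductivity by boundary measurements: stability at the boundary, arXiv:2303.17362 (2023).

\bibitem{BK} J. G. Berryman and R. V. Kohn, Variational constraints for electrical-impedance tomography, \emph{Phys. Rev. Lett.} 65 (1990), 325--328.

\bibitem{B} R. M. Brown, Recovering the conductivity at the boundary from the Dirichlet to Neumann map: a pointwise result, \emph{J. Inverse Ill-Posed Probl.} 9 (2001), 567--574.

\bibitem{C} A. P. Calder\'on, On an inverse boundary value problem, in \emph{Seminar on Numerical Analysis and its Applications to Continuum Physics}, Soc. Brasil. Mat., Rio de Janeiro, 1980, 65--73.

\bibitem{Ca1} C. I. C\^arstea, H\"older stability from exact uniqueness for finite-dimensional analytic inverse problems, arXiv:2605.06354 (2026).

\bibitem{Ca2} C. I. C\^arstea, The Calder\'on problem for piecewise polynomial anisotropic conductivities on partitions with many flat faces, arXiv:2606.15977 (2026).

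\bibitem{KY} H. Kang and K. Yun, Boundary determination of conductivities and Riemannian metrics via local Dirichlet-to-Neumann operator, \emph{SIAM J. Math. Anal.} 34 (2003), 719--735.

\bibitem{KV1} R. Kohn and M. Vogelius, Identification of an unknown conductivity by means of measurements at the boundary, \emph{SIAM-AMS Proc.} 14 (1984), 113--123.

\bibitem{KV2} R. Kohn and M. Vogelius, Determining conductivity by boundary measurements, \emph{Comm. Pure Appl. Math.} 37 (1984), 289--298.

\bibitem{LU} J. M. Lee and G. Uhlmann, Determining anisotropic real-analytic conductivities by boundary measurements, \emph{Comm. Pure Appl. Math.} 42 (1989), 1097--1112.

\bibitem{NT} G. Nakamura and K. Tanuma, Direct determination of the derivatives of conductivity at the boundary from the localized Dirichlet to Neumann map, \emph{Comm. Korean Math. Soc.} 16 (2001), 415--425.

\bibitem{SU} J. Sylvester and G. Uhlmann, Inverse boundary value problems at the boundary---continuous dependence, \emph{Comm. Pure Appl. Math.} 41 (1988), 197--219.

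\end{thebibliography}

\end{document}
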